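\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{\Large \textbf{Small maximal $*$-independent families from Cohen reals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\maketitle

\begin{abstract}
\noindent \textit{Abstract.} We give a short proof of Valderrama's theorem that the Cohen model contains a maximal $*$-independent family of size $\aleph_1$, and hence of Con$(\mathfrak{i}_*<2^{\aleph_0})$. The proof needs no assumption on the ground model and applies to any uncountable number of Cohen reals.
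\end{abstract}

\section{Introduction}

For $X\subseteq\omega$ and $n\geq 1$, let $d_n(X)=|X\cap n|/n$ be the proportion of the numbers below $n$ that lie in $X$. Brendle, Halbeisen, Klausner, Lischka and Shelah \cite{BHKLS} used these proportions to define a statistical version of the independence number $\mathfrak{i}$.

\begin{defn}
Call $X\subseteq\omega$ \textit{moderate} if $0<\liminf_n d_n(X)$ and $\limsup_n d_n(X)<1$. A family $\mathcal{I}$ of moderate sets is \textit{$*$-independent} if
\[
\lim_{n\to\infty}\frac{d_n(\bigcap\mathcal{F})}{\prod_{E\in\mathcal{F}}d_n(E)}=1
\]
whenever $\mathcal{F}\subseteq\mathcal{I}$ is finite (here $\bigcap\emptyset=\omega$). The smallest size of a maximal $*$-independent family is $\mathfrak{i}_*$.
\end{defn}

In \cite{BHKLS} it is shown that $\mathfrak{i}_{1/2}$, the analogous cardinal for sets of density $1/2$, is consistently below the continuum, and the same question is asked for $\mathfrak{i}_*$. Valderrama \cite[Theorem 4.9]{Val} answered it: if the ground model satisfies CH and $\kappa=\kappa^{\aleph_0}\geq\aleph_2$, then adding $\kappa$ Cohen reals gives a model with a maximal $*$-independent family of size $\aleph_1$. The difficulty is that the sequences $d_n(X)$ may oscillate. His proof, the only one we know, builds each member of the family against a Cohen name. It uses eight preparatory results and an induction that maintains eight conditions.

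We reprove this theorem for an arbitrary ground model and every uncountable $\kappa$. In section \ref{covariance} we express $*$-independence by covariances. The requirements on a new member of the family then become linear, so we may work with functions $\omega\to[0,1]$ and return to sets at the end by tossing coins. For functions, a single estimate shows that a set can be faded in and out while all the relevant covariances stay small. In section \ref{cohen} we deduce that one Cohen real yields a new member which rules out all ground model candidates at once, and we repeat this step $\omega_1$ times. We also recover the Cohen-indestructible family that Valderrama's construction gives under CH. The results of \cite{Val} on splitting and reaping numbers are not discussed here.

Several ingredients have precedents. Making the new set imitate a candidate on long intervals is the strategy of \cite{Val}, which builds on \cite{BHKLS}, and densities are already adjusted in small steps in \cite[Lemma 4.8]{Val}. Random sets are used throughout \cite{BHKLS}. Keith and Leonetti \cite[Proposition 2.7]{KL}, working with sets whose densities converge, toss biased coins to obtain a set independent of a given family and correlated with one given set; lemma \ref{rounding} is a version of that argument. Slowly varying cutoffs are a standard device in analysis. Adding a maximal family one generic member at a time is also classical; see \cite{Hechler} and \cite[Chapter VIII, Exercises A12 and A13]{Kunen}. Apart from basic forcing, the only result we use without proof is the strong law of large numbers.

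\section{Covariance}\label{covariance}

We identify subsets of $\omega$ with their characteristic functions. For $f,g:\omega\to\mathbb{R}$ and $n\geq1$, put
\[
d_n(f)=\frac1n\sum_{k<n}f(k),\qquad c_n(f,g)=d_n(fg)-d_n(f)\,d_n(g).
\]
The covariance $c_n$ is symmetric and bilinear, and it vanishes when either argument is constant. Since $c_n(f,g)=d_n\big(f\cdot(g-d_n(g))\big)$, we have
\begin{equation}\label{bound}
|c_n(f,g)|\leq d_n(|f|)\qquad\text{whenever } 0\leq g\leq1.
\end{equation}
For a set $X$ we have $c_n(X,X)=d_n(X)(1-d_n(X))$, so
\begin{equation}\label{variance}
\liminf_n c_n(X,X)>0\qquad\text{whenever $X$ is moderate.}
\end{equation}
Write $f\perp g$ if $c_n(f,g)\to0$, and $f\perp\mathcal{B}$ if $f\perp B$ for every $B\in\mathcal{B}$. Let $\mathcal{I}^\cap$ be the set of intersections of finite subfamilies of $\mathcal{I}$, including $\omega$.

\begin{lemma}\label{linear}
Let $\mathcal{I}$ be $*$-independent and let $X$ be moderate. Then $X\perp\mathcal{I}^\cap$ if and only if $X\notin\mathcal{I}$ and $\mathcal{I}\cup\{X\}$ is $*$-independent.
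\end{lemma}
\begin{proof}
If $X\in\mathcal{I}$, both sides fail, by (\ref{variance}). Suppose $X\notin\mathcal{I}$. Let $\mathcal{F}\subseteq\mathcal{I}$ be finite and $B=\bigcap\mathcal{F}$. As $d_n(B)/\prod_{E\in\mathcal{F}}d_n(E)\to1$, the limit condition for $\mathcal{F}\cup\{X\}$ is equivalent to
\[
\frac{c_n(X,B)}{d_n(X)\,d_n(B)}=\frac{d_n(X\cap B)}{d_n(X)\,d_n(B)}-1\longrightarrow0.
\]
The denominator is at most $1$, and by moderateness it is eventually bounded away from $0$. So the condition is equivalent to $X\perp B$.
\end{proof}

\begin{defn}
A function $f:\omega\to[0,1]$ \textit{approximates} $X\subseteq\omega$ if $\liminf_n d_n(|f-X|)=0$.
\end{defn}

The next lemma turns a function into a moderate set. We use the strong law of large numbers in the following form \cite[Section X.7]{Feller}: if $(Y_k)_{k\in\omega}$ are independent, uniformly bounded random variables of mean $0$, then $\frac1n\sum_{k<n}Y_k\to0$ almost surely.

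\begin{lemma}\label{rounding}
Let $\mathcal{B}\subseteq\mathcal{P}(\omega)$ be countable and let $f:\omega\to[0,1]$ satisfy $f\perp\mathcal{B}$. There is a moderate set $A\perp\mathcal{B}$ such that $A\not\perp X$ for every moderate set $X$ that $f$ approximates.
\end{lemma}
\begin{proof}
Let $h=(1+f)/3$. Put each $k$ into $A$ independently with probability $h(k)$. By the strong law, some outcome $A$ satisfies $d_n((A-h)g)\to0$ for all $g$ in the countable set $\mathcal{B}\cup\{1,f\}$. Taking $g=1$ shows that $A$ is moderate, because $1/3\leq h\leq2/3$. Moreover, for each $g\in\mathcal{B}\cup\{f\}$,
\[
c_n(A,g)-\tfrac13c_n(f,g)=c_n(A-h,g)\longrightarrow0.
\]
In particular $A\perp\mathcal{B}$. Now let $X$ be moderate and suppose that $d_n(|f-X|)\to0$ along some infinite set of $n$. Along this set, (\ref{bound}) lets us exchange $f$ and $X$, so
\[
c_n(A,X)=c_n(A,f)+o(1)=\tfrac13c_n(f,f)+o(1)=\tfrac13c_n(X,X)+o(1).
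\]
By (\ref{variance}), this does not tend to $0$.
\end{proof}

It remains to find a function that approximates many sets. Given a countable family $\mathcal{B}=\{B_j\,|\,j\geq1\}$ of subsets of $\omega$, listed with repetitions if necessary, define
\[
e_n(f)=\sum_{j\geq1}2^{-j}\,|c_n(f,B_j)|.
\]
Each $e_n$ is a seminorm that depends only on $f{\upharpoonright}n$, and $e_n(f)\leq d_n(|f|)$ by (\ref{bound}). For bounded $f$, we have $f\perp\mathcal{B}$ if and only if $e_n(f)\to0$. The following lemma is the central estimate.

\begin{lemma}\label{fade}
Let $X\subseteq\omega$, and let $L\geq2$ and $m\geq1$ be integers such that $e_n(X)\leq1/L$ for all $n>m$. There is $u:\omega\to\mathbb{Q}\cap[0,1]$, vanishing outside $[m,mL^{2L})$, such that
\begin{itemize}
\item[(a)] $d_n(|u-X|)\leq2/L$ for $n=mL^{L+1}$;
\item[(b)] $e_n(u)\leq3/L$ for every $n\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
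For $i\in\omega$ let $k_i=mL^i$ and $w_i=\max\{0,\,1-|i-L|/L\}$. Thus the weights $w_i$ rise from $w_0=0$ to $w_L=1$ in steps of $1/L$, fall in the same way to $w_{2L}=0$, and then stay at $0$. Let $u=w_iX$ on $[k_i,k_{i+1})$, and $u=0$ below $k_0$.

Suppose $k_i<n\leq k_{i+1}$ with $i\geq1$. Then $|u-w_iX|$ is at most $1/L$ on $[k_{i-1},n)$, and it is at most $1$ at the remaining $k_{i-1}<n/L$ points below $n$. Hence
\[
d_n(|u-w_iX|)\leq2/L.
\]
The case $i=L$ gives (a). We also get $e_n(u)\leq w_i\,e_n(X)+d_n(|u-w_iX|)\leq3/L$. For $n\leq k_1$ we have $e_n(u)=0$, so (b) holds.
\end{proof}

\section{Cohen forcing}\label{cohen}

Let $\mathbb{C}_\kappa$ be the finite support forcing that adds $\kappa$ Cohen reals. A Cohen real $x\in\omega^\omega$ over a model $M$ gives a generic filter for every forcing $\{p_i\,|\,i\in\omega\}$ that is countable in $M$. Indeed, start with $q_0=p_0$, and let $q_{k+1}=p_{x(k)}$ if $p_{x(k)}\leq q_k$, and $q_{k+1}=q_k$ otherwise. By genericity of $x$, the sequence $(q_k)$ meets every dense set in $M$.

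We apply this to the following countable forcing. Finite sequences are extended by zeros when we regard them as functions on $\omega$.

\begin{defn}
Let $\mathcal{B}=\{B_j\,|\,j\geq1\}$ and $e_n$ be as in section \ref{covariance}. The conditions of $\mathbb{P}_{\mathcal{B}}$ are the pairs $(s,\epsilon)$ with $s\in(\mathbb{Q}\cap[0,1])^{<\omega}$ and $\epsilon$ a positive rational. We put $(t,\delta)\leq(s,\epsilon)$ if $t\supseteq s$ and $e_n(t-s)\leq\epsilon-\delta$ for all $n\geq1$.
\end{defn}

The triangle inequality shows that this order is transitive. Both $\mathbb{P}_{\mathcal{B}}$ and the relation $X\perp\mathcal{B}$ are absolute between transitive models that contain the enumeration of $\mathcal{B}$.

\begin{lemma}\label{generic}
Let $M$ be a transitive model of ZFC containing the enumeration of $\mathcal{B}$, let $G$ be $\mathbb{P}_{\mathcal{B}}$-generic over $M$, and let $f=\bigcup\{s\,|\,(s,\epsilon)\in G\}$. Then $f:\omega\to[0,1]$, $f\perp\mathcal{B}$, and $f$ approximates every set $X\in M$ with $X\perp\mathcal{B}$.
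\end{lemma}
\begin{proof}
For such a set $X$ and $N\geq1$, we claim that
\[
D_{X,N}=\{(t,\delta)\,|\,\delta\leq1/N\text{ and }d_n(|t-X|)\leq1/N\text{ for some $n$ with }N\leq n\leq|t|\}
\]
is dense. Given $(s,\epsilon)$, choose $L\geq3N$ with $3/L<\epsilon$. Then choose $m>|s|$ such that $e_n(X)\leq1/L$ for all $n>m$, and take $u$ from lemma \ref{fade}. Let
\[
t=(s+u){\upharpoonright}mL^{2L},\qquad\delta=\min\{1/N,\ \epsilon-3/L\}.
\]
As $u$ vanishes below $m$, the pair $(t,\delta)$ is a condition with $t\supseteq s$, and (b) gives $(t,\delta)\leq(s,\epsilon)$. For $n=mL^{L+1}$, (a) gives $d_n(|t-X|)\leq2/L+|s|/n\leq3/L\leq1/N$. This proves the claim.

The sets $D_{\emptyset,N}$ ensure that $f$ is total, and the sets $D_{X,N}$ ensure that $f$ approximates $X$. Finally, let $(s,\epsilon)\in G$ and $n\geq1$. Take $(t,\delta)\leq(s,\epsilon)$ in $G$ with $|t|\geq n$. Then
\[
e_n(f)=e_n(t)\leq e_n(s)+\epsilon\leq|s|/n+\epsilon.
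\]
So $\limsup_n e_n(f)\leq\epsilon$. Since $G$ contains conditions with arbitrarily small $\epsilon$, we get $f\perp\mathcal{B}$.
\end{proof}

\begin{theorem}\label{main}
For every uncountable cardinal $\kappa$, there is a maximal $*$-independent family of size $\aleph_1$ in $V^{\mathbb{C}_\kappa}$.
\end{theorem}
\begin{proof}
Work in the extension, and let $(x_\xi)_{\xi<\kappa}$ be the Cohen reals. For $\alpha<\omega_1$ put
\[
M_\alpha=V\big[(x_\xi:\xi<\alpha\text{ or }\omega_1\leq\xi<\kappa)\big].
\]
These models increase with $\alpha$, and $x_\alpha$ is Cohen over $M_\alpha$. By the ccc, each real depends on countably many coordinates, and therefore lies in some $M_\alpha$.

We choose sets $A_\alpha$, $\alpha<\omega_1$, by recursion. Suppose that $\mathcal{I}_\alpha=\{A_\beta\,|\,\beta<\alpha\}$ is $*$-independent, and let $\mathcal{B}=\mathcal{I}_\alpha^\cap$. An enumeration of $\mathcal{B}$ is coded by a real, so it lies in $M_\gamma$ for some $\gamma\geq\alpha$. From $x_\gamma$ we obtain a $\mathbb{P}_{\mathcal{B}}$-generic filter over $M_\gamma$. Lemmas \ref{generic} and \ref{rounding} now give a moderate set $A_\alpha\perp\mathcal{I}_\alpha^\cap$ such that
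\begin{equation}\label{kill}
A_\alpha\not\perp X\quad\text{for every moderate }X\in M_\alpha\text{ with }X\perp\mathcal{I}_\alpha^\cap.
\end{equation}
By lemma \ref{linear}, $A_\alpha\notin\mathcal{I}_\alpha$ and $\mathcal{I}_{\alpha+1}$ is $*$-independent. Unions of chains preserve $*$-independence, so the recursion produces a $*$-independent family $\mathcal{I}=\{A_\alpha\,|\,\alpha<\omega_1\}$ of size $\aleph_1$.

If $\mathcal{I}$ were not maximal, lemma \ref{linear} would give a moderate set $X\perp\mathcal{I}^\cap$. Pick $\alpha$ with $X\in M_\alpha$. Then $X\perp\mathcal{I}_\alpha^\cap$ and $X\perp A_\alpha$, contrary to (\ref{kill}).
\end{proof}

\begin{cor}
Con$(\mathfrak{i}_*=\aleph_1<2^{\aleph_0})$.
\end{cor}
\begin{proof}
Apply theorem \ref{main} with $\kappa\geq\aleph_2$. No countable $*$-independent family is maximal, by lemma \ref{rounding} with $f=0$ and lemma \ref{linear}.
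\end{proof}

This completes the proof of Valderrama's theorem. His argument shows a little more than his statement, namely that under CH the family can be chosen in the ground model. Our lemmas give this as well.

\begin{prop}
Under CH there is a $*$-independent family of size $\aleph_1$ that is maximal in $V^{\mathbb{C}_\kappa}$ for every $\kappa$.
\end{prop}
\begin{proof}
List the nice names for subsets of $\omega$ in the forcing for one Cohen real as $\dot X_\alpha$, $\alpha<\omega_1$. Carry out the recursion in $V$, as follows. At stage $\alpha$, take a countable transitive model $N_\alpha$ of a sufficiently large finite fragment of ZFC that contains $\dot X_\alpha$ and an enumeration of $\mathcal{B}=\mathcal{I}_\alpha^\cap$. Choose a filter $G_\alpha\in V$ that is $\mathbb{P}_{\mathcal{B}}$-generic over $N_\alpha$. Let $f_\alpha$ and $A_\alpha$ be given by lemmas \ref{generic} and \ref{rounding}. As before, $\mathcal{I}=\{A_\alpha\,|\,\alpha<\omega_1\}$ is $*$-independent and has size $\aleph_1$.

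Suppose that $X\in V^{\mathbb{C}_\kappa}$ is moderate and $X\perp\mathcal{I}^\cap$. Since $X$ depends on countably many coordinates, it is the value of some $\dot X_\alpha$ at a Cohen real $x$ over $V$. Then $x$ is Cohen over $N_\alpha[G_\alpha]$, so $G_\alpha$ is generic over $N_\alpha[x]$ by the product theorem \cite[Chapter VIII, \S1]{Kunen}. As $X\in N_\alpha[x]$, lemma \ref{generic} shows that $f_\alpha$ approximates $X$. The last computation in the proof of lemma \ref{rounding} applies to $X$ and gives $A_\alpha\not\perp X$, a contradiction.
\end{proof}

\begin{thebibliography}{BHKLS23}

\bibitem[BHKLS23]{BHKLS}
J.~Brendle, L.~J.~Halbeisen, L.~D.~Klausner, M.~Lischka and S.~Shelah, \emph{Halfway new cardinal characteristics}, Ann. Pure Appl. Logic \textbf{174} (2023); arXiv:1808.02442.

\bibitem[Fel68]{Feller}
W.~Feller, \emph{An introduction to probability theory and its applications}, vol.~I, 3rd ed., Wiley, 1968.

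\bibitem[Hec72]{Hechler}
S.~H.~Hechler, \emph{Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families}, General Topology and Appl. \textbf{2} (1972), 139--149.

\bibitem[KL26]{KL}
J.~M.~Keith and P.~Leonetti, \emph{On maximal families of independent sets with respect to asymptotic density}, arXiv:2603.28922, 2026.

\bibitem[Kun80]{Kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem[Val24]{Val}
D.~Valderrama, \emph{Cardinal invariants related to density}, arXiv:2401.09649, 2024; journal version published online in 2025. Result numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
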